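# An elementary proof of the Carleman estimate for the linearized Navier–Stokes equations with lateral Cauchy data

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Carleman estimate of Bellassoued, Imanuvilov and Yamamoto, and of their Hölder stability theorem for the lateral Cauchy problem. No Carleman estimate is quoted. One scalar integration by parts, followed by mollification at scale $1/s$, controls both the pressure and the velocity. One term of the original Carleman inequality fails in general when $\operatorname{div}v$ has a nonzero boundary trace. We give a counterexample and prove the corrected inequality with the original right-hand side. The stability theorem is proved as originally stated.

## 1. Results

### Setting

Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded $C^2$ domain with outward normal $\nu$. Let $\Gamma\subset\partial\Omega$ be nonempty and relatively open. Put $Q=\Omega\times(0,T)$ and $\Sigma=\partial\Omega\times(0,T)$. We consider real solutions of

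$$
v_t-\kappa\Delta v+(A\cdot\nabla)v+(v\cdot\nabla)B+\nabla p=F,\qquad \operatorname{div}v=h\qquad\text{in }Q,\tag{1}
$$

where $\kappa>0$ and $A,\nabla A,\nabla B\in L^\infty(Q)$. Our conventions are $(\nabla v)_{ij}=\partial_jv_i$, $(b\otimes c)_{ij}=b_ic_j$ and $(\operatorname{div}X)_i=\sum_j\partial_jX_{ij}$. Functions in $H^{k,\ell}$ have $k$ space derivatives and $\ell$ time derivatives in $L^2$.

The stress tensor is $\sigma(v,p)=\kappa(\nabla v+\nabla v^T)-pI$. The size of the Cauchy data is

$$
\mathcal D_\Gamma=\|v\|_{L^2(0,T;H^{3/2}(\Gamma))}+\|v_t\|_{L^2(0,T;H^{1/2}(\Gamma))}+\|\sigma(v,p)\nu\|_{L^2(0,T;H^{1/2}(\Gamma))}.
$$

Let $d\in C^2(\overline\Omega)$ have no critical point in $\overline\Omega$. For $\beta>0$ and $t_0\in(0,T)$ set

$$
\psi=d(x)-\beta(t-t_0)^2,\qquad \varphi=e^{\lambda\psi},\qquad \|g\|_s=\|e^{s\varphi}g\|_{L^2},\qquad K=1+\max_{\overline Q}\varphi .
$$

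The $L^2$ norm is taken in space and time. Define

$$
\begin{aligned}
\mathcal N&=s^{-1}\big(\|v_t\|_s+\|\nabla^2v\|_s\big)+\|\nabla v\|_s+s\|v\|_s+s^{-1/2}\|\nabla p\|_s,\\
\mathcal R&=\|F\|_s+\|h\|_s+\|\nabla_{x,t}h\|_s+e^{Ks}\mathcal D_\Gamma .
\end{aligned}
$$

The symbol $\lesssim$ hides a constant independent of $s$ and of the functions being estimated.

### The theorems

**Theorem A (Carleman estimate).** *Fix a compact set $\Gamma_0\subset\Gamma$ and a number $\lambda\ge\lambda_0(\Omega,d)$. There is $s_0$ with the following property. Let $(v,p)\in H^{2,1}(Q)\times H^{1,0}(Q)$ solve (1) with $h\in H^{1,1}(Q)$. Suppose that $v=0$ at $t=0,T$, and that $v,\nabla v,p$ vanish on $(\partial\Omega\setminus\Gamma_0)\times(0,T)$. Then for $s\ge s_0$,*

$$
\mathcal N+s^{1/2}\|p-2\kappa h\|_s\lesssim\mathcal R,\tag{2}
$$

$$
\mathcal N+s^{1/2}\|p\|_s\lesssim\mathcal R+\|e^{s\varphi}h\|_{L^2(\Sigma)}.\tag{3}
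$$

**Theorem B (Hölder stability).** *Let $O\subset Q$ be open, with $\overline O\subset(\Omega\cup\Gamma)\times(0,T)$. There is $\theta\in(0,1)$ such that every solution $(v,p)\in H^{2,1}(Q)\times H^{1,0}(Q)$ of (1) with $h=0$ satisfies*

$$
\|v\|_{H^{2,1}(O)}+\|p\|_{H^{1,0}(O)}\lesssim M^{1-\theta}G^\theta+G,
$$

*where $M=\|v\|_{H^{1,1}(Q)}+\|p\|_{L^2(Q)}$ and $G=\|F\|_{L^2(Q)}+\mathcal D_\Gamma$.*

Theorem B with $O=\Omega_0\times(\varepsilon,T-\varepsilon)$ is Theorem 2 of Bellassoued, Imanuvilov and Yamamoto [BIY]. We refer throughout to the arXiv version of that paper.

Theorem 1 of [BIY] concerns pairs on a smooth subdomain $D\subset Q$ whose boundary meets $\Sigma$ in a relatively compact subset of $\Gamma\times(0,T)$. On the rest of $\partial D$, the functions $v,\nabla v,p$, and hence $h$, vanish. Extending by zero to $Q$, as is done there, gives a pair covered by Theorem A. After taking square roots, the inequality asserted in [BIY] is

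$$
\mathcal N+s^{1/2}\|p\|_s\lesssim\mathcal R,\tag{4}
$$

with an unspecified constant in place of $K$.

By (3), inequality (4) holds verbatim whenever $h=0$ on $\Sigma$, and in particular for incompressible flows. For arbitrary $h$, (2) bounds every term of (4) except $s^{1/2}\|p\|_s$. **For arbitrary $h$ the asserted bound on that term is false**, as we show in Section 5.

### Earlier work

Unique continuation for the Stokes system with rough lower-order terms goes back to Fabre and Lebeau [FL]. Boulakia [Bo] quantified it for the nonstationary Stokes equations, using stronger norms of the data.

The proof in [BIY] quotes two Carleman estimates: the parabolic one [FI, Ya], and the elliptic $H^{-1}$ estimate of Imanuvilov and Puel [IP]. It then lifts the full Cauchy data, enlarges the domain, and inverts a $10\times10$ system in boundary coordinates. The related results for stationary flows [BCD] and for magnetohydrodynamics [Hu] also rest on [IP].

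Imanuvilov, Lorenzi and Yamamoto [ILY] gave a simpler argument through the vorticity, but for a different estimate. It requires $h=0$, $\operatorname{rot}v\in H^{2,1}$, $\operatorname{rot}F\in L^2$ and boundary values of $\nabla_{x,t}\operatorname{rot}v$. It therefore does not give Theorem A or B.

### What is new

1. **Mollification replaces the $H^{-1}$ theory.** Estimates like Lemma 2 below are known through pseudodifferential calculus or duality [FL, IP, IY]. We obtain it in a few lines from the $L^2$ estimate, for the Laplace and heat operators at once. The argument is an elementary counterpart of the semiclassical shift of Sobolev index used, for example, in [ST].
2. **The boundary is handled by extension by zero.** Only Dirichlet traces are lifted, and one vector identity replaces the $10\times10$ system.
3. **Theorem B needs no global weight.** A squared distance composed with a diffeomorphism replaces the Morse-theoretic weight of [FI].
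4. **The statement is corrected and the hypotheses are weaker.** We allow every $n\ge2$, and we assume $A,\nabla A\in L^\infty$ instead of $A\in W^{2,\infty}(Q)$.

Besides basic Sobolev theory, including traces and the embedding $H^{2,1}(Q)\subset C([0,T];H^1(\Omega))$, we use two textbook facts about $C^2$ domains [GT, Theorem 8.12 and Lemma 14.16].

* The operator $\Delta:H^2\cap H^1_0(\Omega)\to L^2(\Omega)$ is an isomorphism. Hence the harmonic extension $E:H^{1/2}(\partial\Omega)\to H^1(\Omega)$ is also bounded from $H^{3/2}(\partial\Omega)$ to $H^2(\Omega)$.
* There is $\rho\in C^2(\overline\Omega)$ with $\rho=0$ and $\nabla\rho=\nu$ on $\partial\Omega$, namely a cut-off signed distance.

## 2. Scalar estimates

Extend $d$ to a function in $C^2_c(\mathbb R^n)$. Choose a bounded open set $U\supset\overline\Omega$ with $\nabla d\ne0$ on $\overline U$, and fix

$$
\lambda\ge\lambda_0:=1+2(n+2)\max_{\overline U}\frac{|\nabla^2d|}{|\nabla d|^2}.
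$$

Fix $a\ge0$ and put $P_a=a\partial_t-\Delta$. We will use $a=0$ for the pressure and $a=1/\kappa$ for the velocity. From now on $s$ is sufficiently large.

The first lemma is the classical computation (see [FI, Ya]), reduced to the one term we need.

**Lemma 1.** *For $u\in C_c^\infty(U\times(0,T))$ we have $s^{3/2}\|u\|_s\lesssim\|P_au\|_s$.*

*Proof.* Put $\mu=\lambda^2\varphi|\nabla d|^2$ and $\omega=\nabla\varphi/|\nabla\varphi|$. Then $\nabla^2\varphi=\mu(\omega\otimes\omega+\Theta)$, where $\Theta=\nabla^2d/(\lambda|\nabla d|^2)$ satisfies $(n+2)|\Theta|\le\frac12$. Set $m=2\mu-\Delta\varphi=\mu(1-\operatorname{tr}\Theta)$. It follows that

$$
2\nabla^2\varphi(\xi,\xi)+m|\xi|^2\ge\tfrac\mu2|\xi|^2\quad(\xi\in\mathbb R^n),\qquad 2\nabla^2\varphi(\omega,\omega)-m\ge\tfrac\mu2 .\tag{5}
$$

Let $w=e^{s\varphi}u$ and

$$
Sw=\Delta w+s^2|\nabla\varphi|^2w,\qquad Jw=aw_t+2s\nabla\varphi\cdot\nabla w+2s\mu w .
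$$

Then $Jw-Sw=e^{s\varphi}P_au+s(m+a\varphi_t)w$. Integration by parts in space and time gives

$$
\begin{aligned}
-\int\Delta w\,Jw&=s\int\big[2\nabla^2\varphi(\nabla w,\nabla w)+m|\nabla w|^2\big]+2s\int w\,\nabla\mu\cdot\nabla w,\\
-\int s^2|\nabla\varphi|^2w\,Jw&=s^3\int\big[2\nabla^2\varphi(\omega,\omega)-m\big]|\nabla\varphi|^2w^2+as^2\int(\nabla\varphi\cdot\nabla\varphi_t)\,w^2 .
\end{aligned}
$$

Only two derivatives of $d$ occur. The last term in each line is $O\big(\int(|\nabla w|^2+s^2w^2)\big)$. Add the two lines and use (5). For large $s$,

$$
s^3\int w^2\lesssim-2\int Sw\,Jw\le\int(Jw-Sw)^2\lesssim\|P_au\|_s^2+s^2\int w^2 .
$$

The last term is absorbed on the left. ∎

**Lemma 2.** *Let $u\in L^2(0,T;H^1(\mathbb R^n))$ and $f_0,f\in L^2$ vanish outside $Q$, and suppose that*

$$
P_au=f_0+\operatorname{div}f\quad\text{in }\mathbb R^n\times(0,T).
$$

*If $a>0$, suppose also that $u_t\in L^2$ and $u=0$ at $t=0,T$. Then*

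$$
s\|u\|_s+\|\nabla u\|_s\lesssim s^{-1/2}\|f_0\|_s+s^{1/2}\|f\|_s .
$$

*Proof.* Testing the equation with $e^{2s\varphi}u$ gives

$$
\|\nabla u\|_s^2=\int\big[as\varphi_tu^2+f_0u-f\cdot\nabla u-2su\,\nabla\varphi\cdot(\nabla u+f)\big]e^{2s\varphi}.
$$

By Young's inequality,

$$
\|\nabla u\|_s\lesssim s\|u\|_s+s^{-1}\|f_0\|_s+\|f\|_s .\tag{6}
$$

Let $u_\epsilon=\eta_\epsilon*u$ be a standard mollification in $x$, of radius $\epsilon=\delta/s$ with $0<\delta\le1$. Since $\varphi$ is Lipschitz, translations by at most $1/s$ are uniformly bounded for the norm $\|\cdot\|_s$. Apply Minkowski's inequality to

$$
(u-u_\epsilon)(x,t)=\int\!\!\int_0^1\eta_\epsilon(y)\,y\cdot\nabla u(x-\tau y,t)\,d\tau\,dy,\qquad P_au_\epsilon=\eta_\epsilon*f_0+\sum_j(\partial_j\eta_\epsilon)*f_j .
$$

With constants independent of $\delta$, this gives

$$
\|u-u_\epsilon\|_s\lesssim\epsilon\|\nabla u\|_s,\qquad \|P_au_\epsilon\|_s\lesssim\|f_0\|_s+\epsilon^{-1}\|f\|_s .
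$$

For large $s$ we have $u_\epsilon\in L^2(0,T;H^2_0(U))$, and $u_\epsilon\in H^1_0(0,T;H^2_0(U))$ if $a>0$. So Lemma 1 applies to $u_\epsilon$ by density, and

$$
s\|u\|_s\le s\|u-u_\epsilon\|_s+s\|u_\epsilon\|_s\lesssim\delta\|\nabla u\|_s+s^{-1/2}\|f_0\|_s+\delta^{-1}s^{1/2}\|f\|_s .
$$

By (6), $\|\nabla u\|_s$ obeys the same bound. Fix $\delta$ small enough to absorb $\delta\|\nabla u\|_s$. ∎

We also need a weighted Poincaré inequality. For $g\in H^{1,0}(Q)$,

$$
s\|g\|_s\lesssim\|\nabla g\|_s+s^{1/2}\|e^{s\varphi}g\|_{L^2(\Sigma)}.\tag{7}
$$

To prove it, integrate over $Q$ the identity

$$
\operatorname{div}(g^2e^{2s\varphi}\nabla d)=\big[(2s\lambda\varphi|\nabla d|^2+\Delta d)g^2+2g\nabla g\cdot\nabla d\big]e^{2s\varphi}.
$$

This gives $s\|g\|_s^2\lesssim\|g\|_s\|\nabla g\|_s+\|e^{s\varphi}g\|^2_{L^2(\Sigma)}$, and (7) follows.

## 3. Proof of Theorem A

Multiplication by a smooth cutoff supported in $\Gamma$ and equal to $1$ near $\Gamma_0$ shows that $\mathcal D_{\partial\Omega}\lesssim\mathcal D_\Gamma$. So we may take $\Gamma_0=\Gamma=\partial\Omega$, and assume that $\mathcal D:=\mathcal D_{\partial\Omega}$ is finite.

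It suffices to bound the left side of (2) by a constant times

$$
\mathcal R':=\mathcal R+s^{-1/2}\mathcal N,
$$

since the last term can then be absorbed. We use two facts repeatedly. First, $s\|g\|_s\le e^{Ks}\|g\|_{L^2(Q)}$. Second, for functions in $L^2(0,T;H^1_0(\Omega))$, extension by zero commutes with first space derivatives.

### Step 1. Boundary values

Put $V=E(v|_\Sigma)$ and $\Pi=-E\big(\nu\cdot\sigma(v-V,p)\nu\big)$. Then $V=0$ at $t=0,T$, and

$$
\|V\|_{L^2(0,T;H^2)}+\|V_t\|_{L^2(0,T;H^1)}+\|\Pi\|_{L^2(0,T;H^1)}\lesssim\mathcal D .
$$

Replace $(v,p)$ by $(v-V,p-\Pi)$, and redefine $F$ and $h$ by (1). Both sides of (2) change by $O(e^{Ks}\mathcal D)$. In proving (2) we may therefore assume that

$$
v=0,\qquad \nu\cdot\sigma\nu=0\qquad\text{on }\Sigma .
$$

On $\Sigma$ we then have $\nabla v=\partial_\nu v\otimes\nu$ and $h=\partial_\nu v\cdot\nu$, so

$$
\sigma\nu=\kappa(\partial_\nu v-h\nu)-(p-2\kappa h)\nu .
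$$

The first term is tangential, so the second vanishes. With $Z=\kappa^{-1}E(\sigma\nu\otimes\nu)$ we obtain

$$
q:=p-2\kappa h=0,\qquad \nabla v=h\,\nu\otimes\nu+Z\qquad\text{on }\Sigma .\tag{8}
$$

Moreover $s\|Z\|_s+s\|\nabla Z\|_s\lesssim\mathcal R$.

### Step 2. The pressure

By (8), the matrix $X=\kappa(\nabla v-Z)-v\otimes A$ is symmetric on $\Sigma$. So the antisymmetric matrix $W=X-X^T$ vanishes on $\Sigma$. Expanding $\operatorname{div}W$, we can rewrite (1) as

$$
v_t+\nabla q-\operatorname{div}W=f,\tag{9}
$$

where

$$
f=F-\kappa\nabla h-hA+(\operatorname{div}A)v-(v\cdot\nabla)(A+B)+\kappa\operatorname{div}(Z-Z^T).
$$

Thus $\|f\|_s\lesssim\mathcal R+\|v\|_s\lesssim\mathcal R'$.

Since $v$, $q$ and $W$ vanish on $\Sigma$, both (9) and $\operatorname{div}v=h$ remain true on $\mathbb R^n\times(0,T)$ when all functions are extended by zero. Take the divergence of (9). Antisymmetry gives $\operatorname{div}\operatorname{div}W=0$, so

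$$
-\Delta q=h_t-\operatorname{div}f\quad\text{in }\mathbb R^n\times(0,T).
$$

Lemma 2 with $a=0$, together with $\nabla p=\nabla q+2\kappa\nabla h$, yields

$$
s^{1/2}\|q\|_s+s^{-1/2}\|\nabla p\|_s\lesssim\mathcal R'.\tag{10}
$$

From now on $a=1/\kappa$. By (1) and (10),

$$
s^{-1/2}\|P_av\|_s\lesssim\mathcal R'.\tag{11}
$$

### Step 3. The velocity

We remove the term $h\,\nu\otimes\nu$ in (8) with an explicit corrector, which is zero when $h=0$. Put

$$
g=h\nabla\rho,\qquad \rho_s=s^{-1/2}\sin(s^{1/2}\rho),\qquad u=v-\rho_sg .
$$

Then

$$
\|g\|_s+\|\nabla_{x,t}g\|_s\lesssim\mathcal R,\qquad |\rho_s|\le s^{-1/2},\qquad |\nabla\rho_s|\lesssim1,\qquad |\Delta\rho_s|\lesssim s^{1/2}.\tag{12}
$$

The function $u\in H^{1,1}(Q)$ vanishes on $\Sigma$. It also vanishes at $t=0,T$, because $v$ does and hence so does $h=\operatorname{div}v$. Write

$$
\nabla u=Y+Z-\rho_s\nabla g,\qquad Y:=\nabla v-g\otimes\nabla\rho_s-Z .
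$$

By (8), $Y\in H^{1,0}(Q)$ vanishes on $\Sigma$. After extension by zero we therefore have

$$
P_au=f_0+\operatorname{div}(\rho_s\nabla g-Z)\quad\text{in }\mathbb R^n\times(0,T),
$$

where $f_0$ is the zero extension of

$$
au_t-\operatorname{div}Y=P_av-a\rho_sg_t+(\nabla\rho_s\cdot\nabla)g+g\,\Delta\rho_s+\operatorname{div}Z .
$$

Apply Lemma 2 to each component. By (11) and (12),

$$
\|\nabla u\|_s\lesssim s^{-1/2}\|f_0\|_s+s^{1/2}\|\rho_s\nabla g-Z\|_s\lesssim\mathcal R'.
$$

Also $\|\nabla(\rho_sg)\|_s\lesssim\mathcal R$ by (12). Using (7) for $v$, we conclude that

$$
s\|v\|_s\lesssim\|\nabla v\|_s\lesssim\mathcal R'.\tag{13}
$$

### Step 4. The highest derivatives

The function $w=e^{s\varphi}v\in H^{2,1}(Q)$ vanishes on $\Sigma$ and at $t=0,T$. Hence $\int_Qw_t\cdot\Delta w=0$, and

$$
\|w_t\|_{L^2}^2+\|\nabla^2w\|_{L^2}^2\lesssim a^2\|w_t\|_{L^2}^2+\|\Delta w\|_{L^2}^2=\|P_aw\|_{L^2}^2 .
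$$

The product rule, (11) and (13) now give

$$
\|v_t\|_s+\|\nabla^2v\|_s\lesssim\|P_av\|_s+s\|\nabla v\|_s+s^2\|v\|_s\lesssim s\mathcal R'.
$$

Together with (10) and (13), this proves (2).

Finally, return to the original pair $(v,p)$. By (7), $s^{1/2}\|h\|_s\lesssim\mathcal R+\|e^{s\varphi}h\|_{L^2(\Sigma)}$. So (2) implies (3). ∎

## 4. Proof of Theorem B

**The weight.** Fix $(x_0,t_0)\in\overline O$. We construct a smooth $d$ without critical points in $\overline\Omega$ such that

$$
d(x_0)=4,\qquad d<0\ \text{ on }\partial\Omega\setminus\Gamma .
$$

Pick $z\in\Gamma$, taking $z=x_0$ if $x_0\in\Gamma$. Choose a small open ball containing $z$, with centre $y\notin\overline\Omega$ and radius $r$, whose closure misses $\partial\Omega\setminus\Gamma$.

The diffeomorphisms of $\mathbb R^n$ that fix every point outside $\Omega$ act transitively on $\Omega$. This is the usual homogeneity argument [Mi, §4]: the maps $x\mapsto x+\zeta(x)b$, with $\zeta\in C_c^\infty(\Omega)$ and $b\in\mathbb R^n$ small, show that the orbits are open, and $\Omega$ is connected. So one such diffeomorphism $\Phi$ sends $x_0$ into the ball. If $x_0\in\Gamma$, take the identity. A positive multiple of $r^2-|\Phi(x)-y|^2$ is the required $d$.

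**A local estimate.** Take $\beta$ so large that $\psi<0$ on $\overline\Omega\times\{0,T\}$. Let $\chi$ be a smooth function of $\psi$, equal to $0$ for $\psi\le1$ and to $1$ for $\psi\ge2$. Theorem A applies to $(\chi v,\chi p)$ with $\Gamma_0=\partial\Omega\cap\{d\ge1\}$. This pair has divergence $v\cdot\nabla\chi$ and force

$$
\chi F+(\chi_t-\kappa\Delta\chi+A\cdot\nabla\chi)v-2\kappa(\nabla\chi\cdot\nabla)v+p\nabla\chi .
$$

Its Cauchy data are $O(G)$, because

$$
\sigma(\chi v,\chi p)=\chi\,\sigma(v,p)+\kappa(v\otimes\nabla\chi+\nabla\chi\otimes v).
$$

The derivatives of $\chi$ are supported where $\varphi\le e^{2\lambda}$. So for this pair $\mathcal R\lesssim\exp(se^{2\lambda})M+e^{Ks}G$.

On $O'=Q\cap\{\psi>3\}$ we have $\chi=1$, $\operatorname{div}(\chi v)=0$ and $\varphi>e^{3\lambda}$. Hence (2) gives constants $c,C>0$ such that

$$
\|v\|_{H^{2,1}(O')}+\|p\|_{H^{1,0}(O')}\lesssim e^{-cs}M+e^{Cs}G\qquad(s\ge s_0).\tag{14}
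$$

**Conclusion.** The set $\{\psi>3\}$ is a neighbourhood of $(x_0,t_0)$. Finitely many such sets cover $\overline O$, so (14) holds with $O$ in place of $O'$, for new constants $c,C,s_0$.

If $G=0$, let $s\to\infty$. Otherwise take

$$
s=s_0+\frac{\log(1+M/G)}{c+C},\qquad \theta=\frac c{c+C}.
$$

Both terms on the right of (14) are then bounded by a constant times $(M+G)^{1-\theta}G^\theta\le M^{1-\theta}G^\theta+G$. ∎

## 5. The correction is necessary

**Proposition.** *Under the hypotheses of [BIY, Theorem 1], inequality (4) can fail, whatever the values of $\lambda,\beta>0$ and $K$.*

*Proof.* Let $\Omega$ be the unit ball, $\Gamma=\partial\Omega$, $A=B=0$ and $d=x_1$. The weight $\varphi$ attains its maximum over $\overline Q$ only at $z_0=((1,0,\dots,0),t_0)$. Let $D\subset Q$ be a smooth domain that coincides with $Q$ near $z_0$ and stays away from $t=0,T$. Take a smooth $\chi$, supported sufficiently close to $z_0$, with $\chi(z_0)=1$. Set

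$$
v=\tfrac12\chi\,(|x|^2-1)\,x,\qquad h=\operatorname{div}v,\qquad p=2\kappa h,
$$

and define $F$ by (1). All the hypotheses hold.

On $\Sigma$ we have $v=0$, $\nabla v=\chi\,\nu\otimes\nu$ and $h=\chi$. So $\sigma(v,p)\nu=0$ and $\mathcal D_\Gamma=0$. The functions $F$, $h$ and $\nabla_{x,t}h$ are bounded and independent of $s$, so $\mathcal R\lesssim\|1\|_s$.

As $s\to\infty$, the probability measures $e^{2s\varphi}\,dx\,dt/\|1\|_s^2$ on $Q$ concentrate at $z_0$. Hence $\|p\|_s/\|1\|_s\to p(z_0)=2\kappa$, and $s^{1/2}\|p\|_s/\mathcal R\to\infty$. ∎

The same example shows that the coefficient $2\kappa$ in (2) cannot be replaced by any other constant. A combination of pressure and divergence also appears in the stationary estimates of [BCD].

**Remarks on the original proof.** Lemma 4 of [BIY] recovers $\partial_\nu v$ and $p$ on $\Gamma$ from $v$, $\sigma\nu$ and the trace of $h$. That trace is dropped when the lemma is applied. Keeping it would add $e^{Cs}\|h\|_{L^2(0,T;H^{1/2}(\Gamma))}$ to the right side of (4), and (3) implies that repaired statement.

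We have also avoided the lifting (2.12)–(2.13) of [BIY]. By the trace theorem for $H^{2,1}$ [LM, Chapter 4, §2], a lifting of the normal derivative needs control of $\partial_\nu v$ in $H^{1/4}(0,T;L^2(\Gamma))$, which the stated boundary norms do not provide.
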